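\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hmax}{H_{\mathrm{max}}}
\newcommand{\HBM}{H^{\mathrm{BM}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the complexity of Feynman integral reduction\\[2mm] and of intersection numbers for twisted cocycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}\noindent
Integration-by-parts identities reduce Feynman integrals to master integrals.
Intersection numbers of twisted cocycles have been proposed as a faster route to the same coefficients.
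We determine the computational complexity of this task:
Deciding a linear relation among cut Feynman integrals is PSPACE-complete.
The lower bound holds for graphs with one mass scale and real kinematics, for sectors with exactly one master integral,
and for integrals with no dots and one scalar product in the numerator.
Deciding whether an intersection number vanishes is PSPACE-hard, even for generic exponents and a one-dimensional twisted cohomology group.
Unless $\mathrm{P}=\mathrm{PSPACE}$, neither problem can be solved in time polynomial in the size of the input and the number of master integrals.
The proofs rest on a universality theorem, which builds an arbitrary system of polynomial equations
into the maximal cut of a Feynman graph of comparable size.
\end{abstract}

\newpage

% -----------------------------------------------------------------------------
\section{Introduction}
\label{sect:intro}

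The integrals of a family of Feynman integrals are related by integration-by-parts identities \cite{Tkachov,Chetyrkin}.
Modulo these identities they span a vector space of finite dimension \cite{Smirnov}, whose basis elements are the master integrals.
Laporta's algorithm \cite{Laporta} finds the coefficients of an integral in this basis from a linear system,
which is usually far larger than the number of master integrals.

Intersection theory \cite{Cho} offers a way around this system, since the coefficients can be obtained by projection \cite{Mastrolia,Frellesvig}.
Weinzierl \cite{Weinzierl} asked whether this can make the reduction faster,
and gave an algorithm for intersection numbers which stays within the ground field.
The methods have since been improved considerably \cite{Fontana,Brunello,Huang}.
Other recent work uses the quotient ring of the critical points \cite{Wang}, or searches for small sets of identities by machine learning \cite{Song}.
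One would like to know how far such improvements can go.
In particular, is there a method whose cost is polynomial in the size of the graph and the number of master integrals?

We show that there is none, unless every problem solvable with polynomial memory is solvable in polynomial time.
Integration-by-parts reduction on a cut is PSPACE-complete (theorem~\ref{thm:main}).
It remains so for a sector known to have exactly one master integral $M$, and for an integral $J$ known to reduce either to $M$ or to zero.
The corresponding lower bound holds for a single intersection number (theorem~\ref{thm:intersection}).
These instances have non-isolated critical points, a situation which also occurs in practice \cite{LeePomeransky,Crisanti}.
Ref.~\cite{Weinzierl} assumes that all critical points are isolated and non-degenerate.
Under that assumption the reduction to a given basis is still PSPACE-hard,
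and the case of one master integral has no polynomial algorithm unless $\mathrm{NP}=\mathrm{RP}$ (theorem~\ref{thm:morse}).

The proof of the lower bound has three steps:
\begin{enumerate}
\item From equations to graphs: Given $r$ polynomial equations $f_j=0$ in $n$ variables, we construct a Feynman graph
whose maximal cut is governed by the twist $\prod_j (1+y_jf_j)^\gamma$.
The variables travel through the graph as lightlike components of loop momenta.
\item From the twist to topology: The twisted cohomology group is the Borel--Moore homology group $\HBM_{n-r}$ of the solution set.
The construction adds no further master integrals.
\item From a computation to equations: For a machine with polynomial memory we write down a surface, which is a complete intersection.
It contains a line for each state of the machine, and its components make the lines of consecutive states homologous up to sign.
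\end{enumerate}

We are not aware of an earlier classification of the complexity of integral reduction. The closest results are the following.
Gaussian averages of long products of scalar products are $\#\mathrm{P}$-hard \cite{Moore}. There the difficulty comes from the rank of the numerator.
Belkale and Brosnan \cite{Belkale} deduced from Mn\"ev's theorem \cite{Mnev} that graph hypersurfaces generate a localised Grothendieck ring of varieties.
Step 1 shares with this work the idea of breaking equations into elementary operations,
but we need a single small graph and exact control of its cohomology.
Step 2 is a multiplicative version of Dwork's description of local cohomology, see \cite{DMSS}.
Embedding the configuration graph of a machine in a geometric object goes back to Reif \cite{Reif}.
B\"urgisser and Cucker \cite{Buergisser} and Scheiblechner \cite{Scheiblechner} used this idea to show that Betti numbers of real and complex varieties are PSPACE-hard.
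Step 3 adapts it to our situation, where the homological degree is dictated by the number of equations and the group has to be one-dimensional.

The sections are arranged in the following way.
Section~\ref{sect:notation} fixes the notation.
Section~\ref{sect:transverse} deals with the transverse components of the loop momenta.
The three steps are carried out in sections~\ref{sect:graph}, \ref{sect:cohomology} and~\ref{sect:surface}.
The main theorem is stated and proved in section~\ref{sect:main}, and its counterpart for intersection numbers in section~\ref{sect:intersection}.
Examples and applications follow in sections~\ref{sect:examples} and~\ref{sect:applications}, and section~\ref{sect:conclusions} concludes.
Appendix~\ref{sect:poles} proves the bound on pole orders which is needed for membership in PSPACE.

% -----------------------------------------------------------------------------
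\section{Notation and definitions}
\label{sect:notation}

The space-time dimension $D$ is an indeterminate, and $\K=\Q(D)$.
For topological arguments we embed $\K$ in $\C$ by giving $D$ a transcendental value. This affects neither dimensions nor linear relations.

A family of Feynman integrals is specified by loop momenta $k_1,\dots,k_l$,
a basis $p_1,\dots,p_e$ of the span of the external momenta, and inverse propagators
\begin{equation}
 z_s = q_s^2-m_s^2, \qquad 1\le s\le N.
\end{equation}
The $q_s$ are rational linear combinations of the momenta, the $m_s^2$ are rational, and the Gram matrix $(p_a\cdot p_b)$ is rational and invertible.
Let $R$ be the polynomial ring over $\K$ in the scalar products $k_i\cdot k_j$ and $k_i\cdot p_a$.
The $z_s$ are affine-linear elements of $R$, and we require their linear parts to be independent.
Together with suitable irreducible scalar products they form the Baikov variables.

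A cut is a subset $C\subseteq\{1,\dots,N\}$. The space of integrands on the cut is
\begin{equation}
 V_C = R\Big[\frac{1}{z_1\cdots z_N}\Big] \Big/ \sum_{s\in C} R\Big[\frac{1}{\prod_{s'\neq s}z_{s'}}\Big].
\end{equation}
We denote by $H_C$ the quotient of $V_C$ by the span of the expressions
\begin{equation}
\label{ibp}
 \frac{\partial}{\partial k_j}\cdot\left(v\,F\right), \qquad F\in V_C,\quad v\in\{k_1,\dots,k_l,p_1,\dots,p_e\}.
\end{equation}
For the maximal cut $C=\{1,\dots,N\}$ we write $\Hmax$. This is the quotient of $H_\emptyset$ by the integrals of all subsectors.
Its dimension is the number of master integrals of the top sector.
A reduction of the full family contains the reduction in $\Hmax$, so a lower bound for the latter applies to the former.
As in \cite{Weinzierl} we work with integrands and do not impose symmetry relations.
For $g\in R$ we denote by $I[g]\in\Hmax$ the class of $g/(z_1\cdots z_N)$.

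For a twist $u=\prod_i P_i^{\gamma_i}$ in $n$ variables put $\omega=d\ln u$ and $\nabla_\omega=d+\omega$.
The top twisted cohomology group $H^n_\omega$ is the module of all functions $g\,u/\prod_i P_i^{n_i}$, with $g$ a polynomial, modulo partial derivatives.
Suppose that the natural map from compactly supported cohomology to $H^n_\omega$ is bijective, with inverse $\iota_\omega$. Then the intersection number
\begin{equation}
\label{def_intersection}
 \left\langle\varphi_L|\varphi_R\right\rangle = \frac{1}{(2\pi i)^n}\int\iota_\omega(\varphi_L)\wedge\varphi_R,
 \qquad \varphi_L\in H^n_\omega,\quad \varphi_R\in H^n_{-\omega},
\end{equation}
is a perfect pairing by Poincar\'e duality.

We use freely that algebraic de Rham cohomology, with or without such a twist, agrees with its topological counterpart \cite{Grothendieck,Deligne}.
Borel--Moore homology $\HBM_j$ is the homology of locally finite chains, taken with complex coefficients.
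It is dual to $H^j_c$. For a smooth variety $S$ of dimension $k$ it equals $H^{2k-j}(S)$.

For complexity classes we refer to \cite{Arora}.
PSPACE consists of the problems which can be decided with polynomial memory, and it contains NP.
Rational numbers are written in binary. Indices of integrals and degrees of polynomials are written in unary.

% -----------------------------------------------------------------------------
\section{The transverse components}
\label{sect:transverse}

We split $k_i=k_i^\parallel+k_i^\perp$, where $k_i^\parallel=\sum_a\xi_{ia}p_a$ is the projection to the span of the external momenta.
The $\xi_{ia}$ and the entries $\mu_{ij}=k_i^\perp\cdot k_j^\perp$ of a symmetric matrix $\mu$ are free generators of $R$.
Up to a constant the Baikov polynomial \cite{Baikov} is $B=\det\mu$. We set $d=D-e$.

The statements of this section are tools, for which we claim no priority.
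The Lie algebra of integration-by-parts operators is discussed in \cite{Lee}, and identities of Capelli type are applied to it in \cite{Bitoun}.

Let ${\mathcal W}$ be the Weyl algebra in the $\mu_{ij}$, and put
\begin{equation}
 \partial_{ij}=(1+\delta_{ij})\frac{\partial}{\partial\mu_{ij}}, \qquad E_{ij}=\sum_k\mu_{ik}\partial_{kj}.
\end{equation}
The $E_{ij}$ obey the commutation relations of $\mathfrak{gl}_l$.
Turnbull's identity \cite{Turnbull}, see also \cite[proposition 1.4]{CSS}, states that $\det\mu\,\det\partial$ equals the column determinant of the matrix $E_{ij}+(l-j)\delta_{ij}$.
This is the Capelli element. It acts on an irreducible representation of highest weight $\lambda$ as the scalar $\prod_j(\lambda_j+l-j)$.
The Fourier automorphism of ${\mathcal W}$ is given by $\mu_{ij}\mapsto-\partial_{ij}$ and $\partial_{ij}\mapsto\mu_{ij}$. It sends
\begin{equation}
\label{fourier}
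 E_{ij}-2\gamma\,\delta_{ij} \;\mapsto\; -\left(E_{ji}-2\gamma'\delta_{ij}\right), \qquad 2\gamma'=-2\gamma-l-1.
\end{equation}

\begin{lemma}
\label{lem:presentation}
If $2\gamma\notin\Z$, the ${\mathcal W}$-module ${\mathcal N}_l(\gamma)=\K[\mu,1/\det\mu]\,(\det\mu)^\gamma$ is generated by $(\det\mu)^\gamma$.
The annihilator of this element is generated by the operators $E_{ij}-2\gamma\delta_{ij}$.
\end{lemma}
\begin{proof}
Let ${\mathcal M}(\gamma)$ be the quotient of ${\mathcal W}$ by the left ideal generated by these operators, and let $g$ be the class of $1$.
For $P\in{\mathcal W}$ we have $E_{ij}Pg=[E_{ij},P]g+2\gamma\delta_{ij}Pg$.
Under the commutator action ${\mathcal W}$ is a sum of finite-dimensional rational representations of $GL_l$.
Hence ${\mathcal M}(\gamma)$ is a direct sum of finite-dimensional irreducible representations with $\lambda_j\in 2\gamma+\Z$.
By Turnbull's identity $\det\mu\,\det\partial$ is bijective on ${\mathcal M}(\gamma)$.
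The same holds on ${\mathcal M}(\gamma')$, so by eq.~(\ref{fourier}) $\det\partial\,\det\mu$ is bijective on ${\mathcal M}(\gamma)$.
Thus $\det\mu$ is bijective.
The relations can now be written as $\partial_{ij}g=2\gamma(\mu^{-1})_{ij}g$, and ${\mathcal M}(\gamma)$ is generated by $g$ over $\K[\mu,1/\det\mu]$.
The map $g\mapsto(\det\mu)^\gamma$ to the free module ${\mathcal N}_l(\gamma)$ of rank one is therefore an isomorphism.
\end{proof}

It follows that our results do not depend on whether the identities are set up in momentum space or in twisted cohomology.

\begin{proposition}
\label{prop:baikov}
Let $\gamma=(d-l-1)/2$.
The space $H_C$ is the top cohomology group for the twist $B^\gamma$ on the complement of $B\prod_{s\notin C}z_s=0$ in the affine space $\{z_s=0,\ s\in C\}$.
The isomorphism takes $F\in V_C$ to the residue of $FB^\gamma$ along the cut.
\end{proposition}
\begin{proof}
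For $v=p_a$ the expressions~(\ref{ibp}) span the $\xi$-derivatives.
For $v=k_i$ they equal $(E_{ij}+d\,\delta_{ij})F$ modulo $\xi$-derivatives.
On the other hand, the quotient of $V_C\otimes_{\K[\mu]}{\mathcal N}_l(\gamma)$ by the $\mu$-derivatives is $V_C\otimes_{\mathcal W}{\mathcal N}_l(\gamma)$,
where ${\mathcal W}$ acts on $V_C$ from the right through formal adjoints.
The adjoint of $E_{ij}-2\gamma\delta_{ij}$ is $-(E_{ij}+d\,\delta_{ij})$.
By lemma~\ref{lem:presentation}, $H_C$ is therefore the quotient of $V_C[1/B]B^\gamma$ by all partial derivatives.

We pass to Baikov variables, which changes the volume form by a constant.
Let $z$ be a cut variable and ${\mathcal N}$ the module of functions without pole in $z$.
The map $h/z^{k+1}\mapsto\partial_z^kh/k!$ identifies the quotient of ${\mathcal N}[1/z]/{\mathcal N}$ by $z$-derivatives with ${\mathcal N}/z{\mathcal N}$.
Its inverse is $h\mapsto h/z$. We apply this to each cut variable.
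\end{proof}

Now divide the loop momenta into blocks of sizes $l_1,l_2,\dots$.
We write $\mu_{\mathrm{off}}$ for the entries of $\mu$ which join different blocks.

\begin{lemma}
\label{lem:blocks}
The quotient of ${\mathcal N}_l\big(\frac{d-l-1}{2}\big)$ by the derivatives with respect to $\mu_{\mathrm{off}}$ is isomorphic to
$\bigotimes_a{\mathcal N}_{l_a}\big(\frac{d-l_a-1}{2}\big)$ as a module over the Weyl algebra of the remaining entries.
The generator goes to the product of the generators.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:presentation} and eq.~(\ref{fourier}), the Fourier automorphism turns ${\mathcal N}_l(\frac{d-l-1}{2})$ into ${\mathcal N}_l(-\frac d2)$ and preserves the generator.
The quotient by derivatives becomes the restriction to $\mu_{\mathrm{off}}=0$, which is $\bigotimes_a{\mathcal N}_{l_a}(-\frac d2)$.
Now transform back in each block.
\end{proof}

% -----------------------------------------------------------------------------
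\section{The graph of a system of equations}
\label{sect:graph}

Consider polynomials $F_1,\dots,F_r$ in $x_1,\dots,x_n$, where $r\ge1$, with zero set $Z\subset\C^n$.
We call the system regular if $Z$ has pure dimension $n-r$ and $dF_1\wedge\dots\wedge dF_r$ is non-zero at a general point of each component.
At such points the residue form $\Omega_F$ on $Z$ is defined by
\begin{equation}
 dF_1\wedge\dots\wedge dF_r\wedge\Omega_F=dx_1\wedge\dots\wedge dx_n.
\end{equation}
A system is in normal form if it consists of non-zero polynomials
\begin{equation}
 f_j=a_j(x)^2+b_j(x)+c_j,
\end{equation}
where $a_j$ and $b_j$ are linear forms with integer coefficients and $c_j\in\{0,1,-1\}$.
Its size is $n+r$ plus the sum of the absolute values of these coefficients.

A straight-line program computes polynomials from the variables and the constant $1$ by additions, subtractions and multiplications.
Its length counts inputs, operations and outputs.

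\begin{lemma}
\label{lem:normal}
Let a system $F$ and some further polynomials $g$ be given by a straight-line program.
One can construct in polynomial time a system $f$ in normal form, of size linear in the length of the program and with the same value of $n-r$,
whose zero scheme projects isomorphically to that of $F$. Each $g$ becomes one of the coordinates.
If $F$ is regular, so is $f$, and $\Omega_f$ is a non-zero constant multiple of $\Omega_F$.
\end{lemma}
\begin{proof}
Introduce a variable $x'$ for each intermediate result.
For the constant, a sum or a difference impose $x'-1=0$ or $x'-(a\pm b)=0$.
For a product $ab$ use one more variable $x''$ and impose
\begin{equation}
 (a-b)^2-x''=0, \qquad (a+b)^2-x''-4x'=0.
\end{equation}
These equations define the graph of a polynomial map.
Their Jacobian matrix with respect to the new variables is triangular with non-zero constants on the diagonal.
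Finally set the variables which represent the $F_j$ to zero.
\end{proof}

We now fix the kinematics. Let $e=3$ and
\begin{equation}
\label{kinematics}
 p_i\cdot p_j=1-\delta_{ij}, \qquad 1\le i,j\le 3.
\end{equation}
This Gram matrix has eigenvalues $2,-1,-1$, so the $p_i$ can be chosen as real lightlike vectors in four-dimensional Minkowski space.
All squared masses will be $0$ or $2$.

A line with momentum $Q$ is a path of edges, whose momenta differ from $Q$ by external momenta.
We always attach external legs to the vertices in such a way that momentum is conserved.
For a cyclic permutation $(i,j,k)$ of $(1,2,3)$ we define two kinds of lines by their inverse propagators:
\begin{align}
 \mbox{wire of colour $i$:}&\quad Q^2-2,\quad (Q+p_i)^2-2,\quad (Q+p_j-p_k)^2, \nonumber\\
 \mbox{link of colour $i$:}&\quad (Q+p_j)^2,\quad (Q+p_j+p_i)^2-2.
\end{align}
Cutting all edges of a wire imposes
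\begin{equation}
\label{cut_wire}
 Q^\parallel=t\,p_i, \qquad (Q^\perp)^2=2,
\end{equation}
with a free parameter $t$, which we call the value of the wire. Cutting a link imposes
\begin{equation}
\label{cut_link}
 p_i\cdot Q=0, \qquad Q^2+2p_j\cdot Q=0.
\end{equation}

A filter of colour $i$ with momentum $q$ consists of a wire and a link of colour $i$ in parallel.
The wire carries a new loop momentum $\ell$, and the link carries $q-\ell$.
If $t$ is the value of the wire, eq.~(\ref{cut_link}) becomes
\begin{equation}
\label{cut_filter}
 p_i\cdot q=0, \qquad 2t=(q^\perp-\ell^\perp)^2+(q^\parallel)^2+2p_j\cdot q.
\end{equation}
The second equation only determines $t$.
A filter thus imposes one linear condition on $q^\parallel$ and no condition on $q^\perp$.
This will allow us to route the parallel components through a complicated network while the transverse integrations factorise.

Let $f$ be in normal form. The graph $\Gamma(f)$ has a distinguished vertex, the root.
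A node of type $\{i,j\}$ is a vertex which is joined to the root by two filters in series, of colours $i$ and $j$.
Both filters carry the total momentum $q$ which flows into the node from elsewhere.
We build the graph in four stages, calling a wire open as long as its end point has not been chosen.
\begin{enumerate}
\item[(i)] For each variable $x_a$ an open wire of colour $3$ leaves the root. We call its momentum $\ell_a$ and its value $x_a$.
On the cut we have $x_a=\ell_a\cdot p_1$.
\item[(ii)] An open wire of colour $i$ and value $t$ can be split:
It ends in a node, from which open wires of the other two colours $i'$, $i''$ start, with values $t'$, $t''$. At this node
\begin{equation}
 p_{i'}\cdot q=t-t'', \qquad p_{i''}\cdot q=t-t', \qquad p_i\cdot q=-t'-t''.
\end{equation}
A node of type $\{i',i''\}$ gives $t'=t''=t$. A node of type $\{i',i\}$ gives $t'=-t$ and $t''=t$.
At most two splittings therefore produce an open wire of any prescribed colour and prescribed value $\pm x_a$, while an open wire of value $x_a$ remains available.
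We produce as many as the next stage requires.
\item[(iii)] For each equation $f_j$ we take a node of type $\{1,2\}$.
Into it run the external momentum $-c_jp_3$ and wires of colours $1$, $2$, $3$, whose values add up to $a_j$, $-a_j$, $a_j-b_j$, respectively.
We add one more vertex and two loop momenta $k$, $k'$.
A link of colour $3$ with momentum $k'$ leads from the node to the new vertex.
A link of colour $3$ with momentum $k$, prolonged by an edge $(k+p_2)^2$, leads from the root to the new vertex.
A single edge $(k+k'+p_1)^2-2$ leads from the new vertex to the root.
\item[(iv)] All wires which are still open end at the root.
\end{enumerate}
Regard each line as one edge. Then the links inside the filters and the single edges of stage (iii) form a spanning tree.
Hence the momenta of all wires, including those in filters, together with the pairs $(k,k')$ are a basis of loop momenta.
We make each wire a block of size one and each pair $(k,k')$ a block of size two.
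The number of edges of $\Gamma(f)$ is linear in the size of $f$.
Links of all three colours occur, so $p_1$, $p_2$, $p_3$ are among the external momenta.

\begin{proposition}
\label{prop:cut}
The inverse propagators of $\Gamma(f)$ are independent.
The ring $R/\langle z_1,\dots,z_N\rangle$ is a polynomial ring in $x_1,\dots,x_n$, in further variables $y_1,\dots,y_r$, and in $\mu_{\mathrm{off}}$.
In this ring the diagonal blocks of $\mu$ are $(2)$ for each wire and
\begin{equation}
\label{block}
 \begin{pmatrix} -y_j/2 & 1\\ 1 & 2f_j(x)\end{pmatrix}
\end{equation}
for the $j$-th equation. The determinant of the latter is $-(1+y_jf_j)$.
\end{proposition}
\begin{proof}
We solve the equations $z_s=0$ successively in the coordinates $(\xi,\mu)$.
By eq.~(\ref{cut_wire}), the three equations of a wire fix two parallel components and one diagonal entry of $\mu$.
The two linear conditions at a node of stage (ii) fix the two outgoing values.

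At a node of stage (iii) the filters give $p_1\cdot q=p_2\cdot q=0$.
The incoming wires and the external momentum add up to a vector orthogonal to $p_3$, so the condition $p_3\cdot k'=0$ of the link means $p_3\cdot q=0$.
These three equations say $q^\parallel=0$, that is
\begin{equation}
 k'^\parallel=a_j\,(p_1-p_2)+(a_j-b_j-c_j)\,p_3.
\end{equation}
The second equation of this link then gives
\begin{equation}
 (k'^\perp)^2=-(k'^\parallel)^2-2p_1\cdot k'=2a_j^2+2b_j+2c_j=2f_j.
\end{equation}
The three equations for $k$ give $p_3\cdot k=(p_1-p_2)\cdot k=0$ and $k^2=-2p_1\cdot k$.
Thus $k^\parallel=\frac14y_jp_3$ with a free parameter $y_j$, and $(k^\perp)^2=-y_j/2$.
The equation of the single edge now reads $k\cdot k'=1$. Since $k^\parallel\cdot k'^\parallel=0$, it fixes $k^\perp\cdot k'^\perp=1$.

There remains the second equation in~(\ref{cut_filter}) for each filter.
It expresses the value of the wire of this filter as a polynomial in the variables already considered. This value occurs in no other equation.

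Each of the $N$ equations has eliminated exactly one generator of $R$, and the stated generators are left.
The affine-linear equations $z_s=0$ therefore define a non-empty space of codimension $N$, which proves independence.
\end{proof}

% -----------------------------------------------------------------------------
\section{The cohomology on the maximal cut}
\label{sect:cohomology}

For non-zero polynomials $f_1,\dots,f_r\in\Q[x]$ with zero set $Z\subset\C^n$, consider the local cohomology module
\begin{equation}
 {\mathcal H}(f)=\C[x]\Big[\frac{1}{f_1\cdots f_r}\Big]\Big/\sum_j\C[x]\Big[\frac{1}{\prod_{i\ne j}f_i}\Big].
\end{equation}
Let $T(f)$ be its quotient by all partial derivatives. For a polynomial $g$ we write $[g]\in T(f)$ for the class of $g/(f_1\cdots f_r)$.

\begin{lemma}
\label{lem:dwork}
Let $u=\prod_j(1+y_jf_j(x))^{\gamma_j}$ with $\gamma_j\in\C\setminus\Z$.
There is an isomorphism $H^{n+r}_\omega\to T(f)$, which sends $g(x)\,d^nx\,d^ry$ to $[g]$ for every $g\in\C[x]$.
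\end{lemma}
\begin{proof}
Consider first ${\mathcal M}=\C[t,y,1/(1+ty)]\,(1+ty)^\gamma$ with $\gamma\notin\Z$.
The powers $(1+ty)^{\gamma+k}$, $k\in\Z$, are a basis of ${\mathcal M}[1/t]$ over $\C[t,1/t]$, so $\partial_y$ is bijective on ${\mathcal M}[1/t]$. Define
\begin{equation}
 \Lambda:{\mathcal M}\to\C[t,1/t]/\C[t], \qquad \Lambda(h)=-\left(\partial_y^{-1}h\right)\big|_{y=0}.
\end{equation}
This map commutes with $t$ and $\partial_t$ and vanishes on $\partial_y{\mathcal M}$. It is surjective, because
\begin{equation}
\label{beta}
 \Lambda\left(y^k(1+ty)^\gamma\right)=\frac{k!}{(\gamma+1)\cdots(\gamma+k+1)}\left(-\frac1t\right)^{k+1}.
\end{equation}
Suppose $\Lambda(h)=0$. Then all Taylor coefficients of $\partial_y^{-1}h$ at $y=0$ lie in $\C[t]$.
Write $\partial_y^{-1}h=P\,(1+ty)^{\gamma-k}$ with $P\in\C[t,1/t][y]$.
Multiplication by the series of $(1+ty)^{k-\gamma}$ shows $P\in\C[t,y]$, so $h\in\partial_y{\mathcal M}$.
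Thus ${\mathcal M}/\partial_y{\mathcal M}\cong\C[t,1/t]/\C[t]$.

Tensor products commute with cokernels.
We may therefore substitute $t=f_j(x)$ and take the tensor product of the results over $\C[x]$.
This identifies $\C[x,y,1/\prod_j(1+y_jf_j)]\,u$ modulo $y$-derivatives with ${\mathcal H}(f)$.
By the chain rule the identification respects $x$-derivatives.
By eq.~(\ref{beta}) it sends $u$ to a non-zero multiple of $1/(f_1\cdots f_r)$, and we divide by this constant.
\end{proof}

\begin{lemma}
\label{lem:topology}
There is an isomorphism $T(f)\to\HBM_{n-r}(Z)$ with the following property.
Assume that $f$ is regular and that $S$ is a smooth irreducible component of $Z$.
Assume that $g$ vanishes on all other components and that $g\,\Omega_f$ extends to a regular form $\eta$ on $S$.
Then $[g]$ is sent to the image of $\eta$ under
\begin{equation}
 H^{n-r}(S)\cong\HBM_{n-r}(S)\to\HBM_{n-r}(Z).
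\end{equation}
\end{lemma}
\begin{proof}
Tensor the \v{C}ech complex $\C[x]\to\bigoplus_j\C[x][1/f_j]\to\dots\to\C[x][1/(f_1\cdots f_r)]$ with the de Rham complex.
The total complex computes $H^\bullet(\C^n,\C^n\setminus Z)$. Its cohomology in the top degree $n+r$ is $T(f)$.
By Alexander duality this group is $\HBM_{n-r}(Z)$.

For a regular system ${\mathcal H}(f)=H^r_Z(\C[x])$ is the only non-zero local cohomology module.
The comparison with topology is natural in the support,
so the map $H^r_S(\C[x])\to H^r_Z(\C[x])$ induces $\HBM_{n-r}(S)\to\HBM_{n-r}(Z)$.
In terms of local equations $h_1,\dots,h_r$ of $S$, the form $\eta$ defines the $n$-form $dh_1\wedge\dots\wedge dh_r\wedge\eta/(h_1\cdots h_r)$ with values in $H^r_S(\C[x])$.
This is the Gysin isomorphism, up to a sign and a power of $2\pi i$, which we absorb in the definition of our map.

The image of this form agrees with $g\,d^nx/(f_1\cdots f_r)$ at the generic point of $S$, by the definition of $\Omega_f$.
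Both vanish at the generic points of the other components, since $Z$ is reduced there.
Now ${\mathcal H}(f)$ is the union of the modules $\C[x]/\langle f_1^k,\dots,f_r^k\rangle$, and complete intersections have no embedded components.
Hence the two elements are equal.
\end{proof}

We obtain a universality theorem for maximal cuts.

\begin{theorem}
\label{thm:universal}
Let $f$ be a system of $r$ equations in $n$ variables in normal form, with zero set $Z$. For the graph $\Gamma(f)$ we have
\begin{equation}
 \Hmax\otimes_\K\C\;\cong\;T(f)\;\cong\;\HBM_{n-r}(Z),
\end{equation}
and $I[g(\ell_1\cdot p_1,\dots,\ell_n\cdot p_1)]$ corresponds to $[g]$.
In particular, for any system of $r$ integer polynomials in $n$ variables, the group $\HBM_{n-r}$ of its zero set is the cohomology on the maximal cut of a graph,
whose size is linear in the length of a straight-line program for the system.
\end{theorem}
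\begin{proof}
By propositions~\ref{prop:baikov} and~\ref{prop:cut}, $\Hmax$ is obtained as follows:
One substitutes the diagonal blocks of proposition~\ref{prop:cut} into ${\mathcal N}_l(\frac{d-l-1}{2})$,
and divides by the derivatives with respect to $x$, $y$ and $\mu_{\mathrm{off}}$.
Here we use that an isomorphism of polynomial rings has a constant Jacobian.
The substitution does not involve $\mu_{\mathrm{off}}$, so it commutes with the quotient by the $\mu_{\mathrm{off}}$-derivatives.
Lemma~\ref{lem:blocks} computes this quotient.
The wires contribute constants, and the blocks~(\ref{block}) contribute the twist
\begin{equation}
 u=\prod_{j=1}^r\left(1+y_jf_j(x)\right)^{\frac{d-3}{2}}.
\end{equation}
The integral in the statement goes to $g(x)\,u$, up to a non-zero constant independent of $g$.
Lemmas~\ref{lem:dwork} and~\ref{lem:topology} give the two isomorphisms, and lemma~\ref{lem:normal} gives the last sentence.
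\end{proof}

% -----------------------------------------------------------------------------
\section{The surface of a computation}
\label{sect:surface}

We first put a computation into a convenient form. The weight $|x|$ of a binary string $x$ is the number of its entries equal to $1$.

\begin{lemma}
\label{lem:machine}
Fix a problem in PSPACE. From an input one can construct in polynomial time a Boolean circuit for a map $\Psi:\{0,1\}^m\to\{0,1\}^m$,
and three distinct strings $\sigma,\alpha,\rho$ of even weight, such that:
\begin{enumerate}
\item[(a)] $\Psi(x)$ differs from $x$ in at most one entry;
\item[(b)] $\alpha$ and $\rho$ are fixed points, and every orbit reaches one of them;
\item[(c)] the orbit of $\sigma$ reaches $\alpha$ if and only if the input is accepted.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a deterministic machine for the problem, whose configurations on the given input are encoded by a polynomial number $k$ of bits.
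Consider strings $X$ made of a flag bit, a configuration and a $k$-bit counter. Choose two strings $X_+\neq X_-$ with flag $1$.
Define a map $\Phi$ which fixes $X_\pm$ and acts on the other strings as follows.
If the flag is $0$ and the configuration is accepting, $\Phi(X)=X_+$.
If the flag is $0$, the configuration is valid and not halting, and the counter is not maximal, $\Phi$ performs one step and increments the counter.
In all remaining cases $\Phi(X)=X_-$.
Every orbit of $\Phi$ reaches $X_+$ or $X_-$.
An accepting run repeats no configuration, so the initial string $X_0$ reaches $X_+$ exactly if the input is accepted.

The map $\Psi$ acts on triples $(X,Y,\beta)$, where $\beta$ is one bit.
For $\beta=0$ it flips the first bit of $Y$ which differs from that of $\Phi(X)$.
If there is none, it sets $\beta=1$, except for $X=X_\pm$, where it does nothing.
For $\beta=1$ it flips the first bit of $X$ which differs from that of $Y$, and sets $\beta=0$ if there is none.
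Every orbit reaches $\beta=0$, and the orbit of $(X,Y,0)$ passes through $(\Phi(X),\Phi(X),0)$.
We take $\sigma=(X_0,X_0,0)$, $\alpha=(X_+,X_+,0)$ and $\rho=(X_-,X_-,0)$.
\end{proof}

Let $G$ be the subgraph of the $m$-dimensional cube with all vertices and with the edges $\{x,\Psi(x)\}$, $x\neq\alpha,\rho$.
It has exactly two connected components, which contain $\alpha$ and $\rho$, respectively.
We also choose a set $K$ of marked vertices, which will be $\{\rho\}$ or $\{\rho,\sigma\}$.

For $1\le i\le m$ let $\theta_i(x)$ be $1$ if the edge of the cube through $x$ in direction $i$ belongs to $G$, and $0$ otherwise.
This function has a Boolean circuit of polynomial size which does not read $x_i$.
Let $\theta_0(x)$ be $0$ for $x\in K$ and $1$ otherwise.
Writing negation as $1-a$ and conjunction as $ab$, we obtain straight-line programs for polynomials $\theta_0,\dots,\theta_m$ in $x=(x_1,\dots,x_m)$
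with these values on the cube. For $i\geq1$ the polynomial $\theta_i$ does not contain $x_i$.

We introduce four more variables $x_0,t,v,w$ and put
\begin{equation}
 \chi_j=\prod_{0\le i\le m,\ i\neq j}(w-i\,t), \qquad 0\le j\le m.
\end{equation}
Let $Z\subset\C^{m+4}$ be the zero set of the $m+2$ polynomials
\begin{align}
\label{surface}
 F_\ast&=\prod_{j=0}^m(w-j\,t), \nonumber\\
 F_0&=x_0(x_0-1)-v\Big(\chi_0\theta_0+\sum_{j=1}^m\chi_j(1-\theta_j)\Big), \nonumber\\
 F_j&=x_j(x_j-1)-v\,\chi_j\theta_j, \qquad 1\le j\le m.
\end{align}

\begin{proposition}
\label{prop:surface}
The system~(\ref{surface}) is regular. Each component of $Z$ is a plane or is isomorphic to the smooth surface
\begin{equation}
 \Sigma_m=\left\{(s,t,v)\in\C^3\;\middle|\;s(s-1)=v\,t^m\right\}.
\end{equation}
The group $\HBM_2(Z)$ has generators $e_x$, $x\in\{0,1\}^m$, and is defined by the relations
$e_x=e_{x'}$ for the edges $\{x,x'\}$ of $G$ and $e_x=0$ for $x\in K$.
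\end{proposition}
The $\Sigma_m$ are Danielewski's surfaces \cite{Danielewski}.
\begin{proof}
For $t=0$ the equations give $w=0$, hence $\chi_j=0$ for all $j$ and $(x_0,x)\in\{0,1\}^{m+1}$.
Thus $Z_0=Z\cap\{t=0\}$ is a disjoint union of lines $L(x_0,x)$ with coordinate $v$.

For $t\neq0$ the polynomial $F_\ast$ has the simple roots $w=jt$.
On the sheet $w=jt$ we have $\chi_j=\kappa_jt^m$ with a non-zero integer $\kappa_j$, and all other $\chi_i$ vanish.
Hence $x_i(x_i-1)=0$ for $i\notin\{0,j\}$. Once these $x_i$ are chosen, $\theta_j$ is the constant $0$ or $1$. The remaining equations are
\begin{equation}
\label{cases}
\begin{array}{lll}
 j\ge1,\ \theta_j=1: \quad & x_j(x_j-1)=\kappa_jv\,t^m, \quad & x_0(x_0-1)=0,\\
 j\ge1,\ \theta_j=0: & x_0(x_0-1)=\kappa_jv\,t^m, & x_j(x_j-1)=0,\\
 j=0,\ \theta_0=1: & x_0(x_0-1)=\kappa_0v\,t^m, & \\
 j=0,\ \theta_0=0: & x_0(x_0-1)=0. &
\end{array}
\end{equation}
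As a scheme, $Z\setminus Z_0$ is therefore a disjoint union of copies of $\C^\ast\times\C$, where $t$ is the coordinate on $\C^\ast$.
In the first three cases the closure of such a piece is a copy of $\Sigma_m$, on which $t$ vanishes to first order along two of the lines.
In the last case it is a plane, on which $t$ vanishes to first order along one line.
Every line lies in one of the closures with $j=0$. This proves the first two statements.

Consider the exact sequence
\begin{equation}
\label{sequence}
 \HBM_3(Z\setminus Z_0)\to\HBM_2(Z_0)\to\HBM_2(Z)\to\HBM_2(Z\setminus Z_0).
\end{equation}
The last group vanishes, because $H^2(\C^\ast\times\C)=0$. The second group has the lines as a basis.
The first group has one generator $dt/t\in H^1(\C^\ast\times\C)$ for each component.
Its boundary can be computed on the smooth closure, where it is the residue, and is thus proportional to the divisor of $t$.
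The first case of eq.~(\ref{cases}) gives $L(x_0,x)+L(x_0,x')=0$ for the edges $\{x,x'\}$ of $G$.
The third case gives $L(0,x)+L(1,x)=0$ for $x\notin K$, and the fourth gives $L(0,x)=L(1,x)=0$ for $x\in K$.
The second case gives relations $L(0,x)+L(1,x)=0$, which follow from these.
Now set $e_x=(-1)^{|x|}L(0,x)$.
\end{proof}

It remains to express the classes $e_x$ by numerators.

\begin{lemma}
\label{lem:numerator}
For $a\in\{0,1\}^m\setminus K$ let $S_a$ be the component of $Z$ with $w=0$ and $x=a$, and let
\begin{equation}
 g_a=t^{m-1}\chi_0\prod_{i=1}^m(x_i+a_i-1).
\end{equation}
Then $g_a$ vanishes on all other components, and $g_a\Omega_F$ extends to a regular form on $S_a$.
Its image in $\HBM_2(Z)$ is $\lambda\,L(0,a)$, where $\lambda\neq0$ does not depend on $a$.
\end{lemma}
\begin{proof}
The factor $\chi_0$ vanishes on the sheets $j\ge1$, and the product vanishes at all vertices $x\neq a$.
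On $S_a$ we have $dF_\ast=\kappa_0t^mdw$, and $dF_i=(2a_i-1)dx_i$ modulo $dw$ for $i\geq1$. Moreover $\partial F_0/\partial v=-\kappa_0t^m$. Hence
\begin{equation}
 \Omega_F=\pm\frac{dx_0\wedge dt}{(\kappa_0t^m)^2\prod_i(2a_i-1)}, \qquad
 \eta=g_a\Omega_F=\pm\frac{dx_0\wedge dt}{\kappa_0t},
\end{equation}
with a sign independent of $a$.
The form $\eta$ is $t^{m-1}$ times the residue form of the smooth surface $x_0(x_0-1)=\kappa_0vt^m$, so it is regular.
The sequence~(\ref{sequence}) for $S_a$ shows that $\HBM_2(S_a)$ is one-dimensional and spanned by $L(0,a)$.
Thus $\eta$ has the class $\lambda L(0,a)$. The number $\lambda$ is independent of $a$, since neither the equation of the surface nor $\eta$ contains $a$.

Close the cylinder $\{0\le x_0\le1,\ |t|=1\}\subset S_a$ by the two discs $\{x_0\in\{0,1\},\ v=0,\ |t|\le1\}$.
The form $\eta$ vanishes on the discs, and its integral over the resulting cycle is $\pm2\pi i/\kappa_0$. Hence $\lambda\neq0$.
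\end{proof}

% -----------------------------------------------------------------------------
\section{The complexity of Feynman integral reduction}
\label{sect:main}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(a)] Given a family, a cut $C$ and a linear combination of integrals with coefficients in $\Q[D]$,
it is PSPACE-complete to decide whether the combination vanishes in $H_C$. The number $\dim H_C$ is computable in polynomial space.
\item[(b)] The problem remains PSPACE-complete for the following instances.
The family belongs to a graph with squared masses $0$ and $2$, whose external momenta are integer combinations of the real lightlike vectors~(\ref{kinematics}).
One has $\dim\Hmax=1$. For two given loop momenta $\ell$, $\ell'$ the integral $M=I[\ell\cdot p_1]$ is non-zero, and $J=I[\ell'\cdot p_1]$ equals either $M$ or $0$.
The question is whether $J=M$.
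\item[(c)] For graphs with these masses and momenta it is PSPACE-complete to decide whether the top sector is reducible, that is whether $\Hmax=0$.
This holds even if $\dim\Hmax\le1$ is guaranteed.
\end{enumerate}
\end{theorem}
\begin{proof}
We start with the lower bounds. Take a problem in PSPACE and an input. Apply lemma~\ref{lem:machine} and choose $K=\{\rho\}$.
The system~(\ref{surface}) and the polynomials $g_\alpha$, $g_\sigma$ have a straight-line program which can be written down in polynomial time.
Lemma~\ref{lem:normal} converts it into a regular system $f$ in normal form with $n-r=2$, in which $g_\alpha$ and $g_\sigma$ are coordinates.
Let $\ell$ and $\ell'$ be the momenta of the corresponding wires of stage (i) in $\Gamma(f)$.

By theorem~\ref{thm:universal} and proposition~\ref{prop:surface}, $\Hmax\otimes\C$ is one-dimensional with basis $e_\alpha$.
Moreover $e_\sigma=e_\alpha$ if the input is accepted, and $e_\sigma=e_\rho=0$ if it is not.
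Since $\alpha$ and $\sigma$ have even weight, lemmas~\ref{lem:normal}, \ref{lem:topology} and~\ref{lem:numerator} show that
\begin{equation}
\label{classes}
 M\;\mapsto\;[g_\alpha]\;\mapsto\;\lambda'e_\alpha, \qquad J\;\mapsto\;[g_\sigma]\;\mapsto\;\lambda'e_\sigma,
\end{equation}
with one and the same $\lambda'\neq0$. This proves hardness in (b), and hence in (a).
For (c) choose $K=\{\rho,\sigma\}$. Then $\dim\Hmax$ is $0$ if the input is accepted and $1$ otherwise.

We turn to the upper bounds and use proposition~\ref{prop:baikov}. If $B$ vanishes identically on the cut, $H_C=0$.
Otherwise let $F$ be the restriction of $B\prod_{s\notin C}z_s$ to the cut, and let $n$ now be the number of remaining Baikov variables.
The given combination becomes a form $\varphi=g\,d^nz/F^j$.
Here $n$, $j$ and the degrees of $F$ and $g$, also in $D$, are polynomially bounded.
The coefficients of $F$ and $g$ have polynomial length. Each of them can be computed in polynomial space, by running through the terms of the expanded products and determinants.

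In the notation of lemma~\ref{lem:poles} we have $\varphi\in P^n_k$ for a polynomially bounded $k$.
Let $A_k$ be the space of $(n-1)$-forms whose coefficients are $g_i/F^k$ with $\deg g_i\le k(\deg F+1)$. It contains $P^{n-1}_k$.
By lemma~\ref{lem:poles}, $\varphi$ is exact if and only if $\varphi\in\nabla_\omega A_{k+n}$, and
\begin{equation}
 \dim H_C=\dim\left(P^n_{n+1}+\nabla_\omega A_{2n+1}\right)-\dim\nabla_\omega A_{2n+1}.
\end{equation}
Both questions thus reduce to ranks of matrices over $\Q[D]$ of singly exponential size, whose entries are computable in polynomial space.
The rank over $\K$ is the largest of the ranks at $D=0,1,\dots,\delta$, where $\delta$ is a singly exponential bound for the degrees of all minors.
The rank of a rational matrix can be computed in space polylogarithmic in its bit size \cite{Mulmuley,Borodin}.
If we recompute each entry whenever it is needed, polynomial space suffices.
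\end{proof}

For fixed $l$ and $e$ the matrices in this proof have polynomial size, and the problem is solvable in polynomial time.
In part (b) we have $e=3$, while the numbers of loops and of external legs grow.

% -----------------------------------------------------------------------------
\section{The complexity of intersection numbers}
\label{sect:intersection}

A reduction coefficient is a pairing with an element of a dual basis, and one might suspect that the difficulty lies in finding this element.
The next theorem shows that it is already present in the intersection number of two explicitly given forms.

\begin{theorem}
\label{thm:intersection}
It is PSPACE-hard to decide whether an intersection number $\langle\varphi_L|\varphi_R\rangle$ is non-zero.
This holds for twists $u=\prod_jP_j^{\gamma_j}$ with integer polynomials $P_j$ of degree at most three and any choice of exponents $\gamma_j\in\C\setminus\Z$,
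under the following guarantees:
The top cohomology groups of $\omega$ and $-\omega$ are one-dimensional,
the map from compactly supported cohomology is bijective in this degree,
and each of $\varphi_L$, $\varphi_R$ is a coordinate function times the standard volume form.
\end{theorem}
\begin{proof}
Take the system $f$ from the proof of theorem~\ref{thm:main}(b). Put $P_j=1+y_jf_j$, $\varphi_L=g_\sigma\,d^nx\,d^ry$ and $\varphi_R=g_\alpha\,d^nx\,d^ry$.
By lemma~\ref{lem:dwork} and eq.~(\ref{classes}), both groups $H^{n+r}_{\pm\omega}$ are one-dimensional.
The class of $\varphi_R$ is non-zero, and the class of $\varphi_L$ is non-zero exactly if the input is accepted.
Let $U\subset\C^{n+r}$ be the complement of $\prod_jP_j=0$, and let ${\mathcal L}$ be the local system of $\nabla_\omega$.
It suffices to show that
\begin{equation}
\label{forget}
 H^{n+r}_c(U,{\mathcal L})\to H^{n+r}(U,{\mathcal L})
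\end{equation}
is non-zero. Indeed, both sides have dimension one, so the map is then bijective and the pairing~(\ref{def_intersection}) is perfect.

Let $\pi:U\to\C^n$ be the projection to $x$.
Over a point outside $Z$ the fibre has a factor $\C\setminus\{\mathrm{point}\}$ with non-trivial monodromy, so its compactly supported cohomology vanishes.
Over $Z$ we have $\pi^{-1}(Z)=Z\times\C^r$ and $u=1$.
Base change, and Verdier duality applied to the dual local system, give
\begin{equation}
 R\pi_!{\mathcal L}=\C_Z[-2r], \qquad R\pi_\ast{\mathcal L}={\mathbb D}_Z[-2n],
\end{equation}
where ${\mathbb D}_Z$ is the dualising complex.
The natural morphism from the first complex to the second is thus an element of $\HBM_{2n-2r}(Z)=\HBM_4(Z)$.
We write it as $\sum_Sc_S[S]$, where $S$ runs over the components of $Z$.
The map~(\ref{forget}) is the cap product with this class, $H^2_c(Z)\to\HBM_2(Z)$.

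The coefficient $c_S$ can be computed near a general point of $S$.
There $f_1,\dots,f_r$ are part of a holomorphic coordinate system.
The situation is therefore locally the product of a ball with the model $n=r$, $f_j=x_j$, and all $c_S$ equal one constant $c$.
In the model $Z$ is a point and the map~(\ref{forget}) is multiplication by $c$.
The space $U$ of the model is a product of surfaces $\{1+x_jy_j\neq0\}$.
In $\PP^1\times\PP^1$ such a surface is the complement of three curves with normal crossings, along which the exponents are $\gamma_j,-\gamma_j,-\gamma_j$.
None of them is an integer, so compactly supported and ordinary cohomology agree. Hence $c\neq0$.

Let $\zeta$ be a generator of the one-dimensional space $H^2_c(Z;\Q)$. Its image under~(\ref{forget}), paired with $\zeta$, is
\begin{equation}
\label{selfintersection}
 c\sum_S\int_S\zeta|_S\cup\zeta|_S.
\end{equation}
Planes do not contribute, since $H^2_c(\C^2)=0$. The other components are copies of $\Sigma_m$, and $H^2_c(\Sigma_m;\Q)$ is one-dimensional.
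The surface $\Sigma_1$ is a smooth affine quadric, whose vanishing sphere has self-intersection $-2$.
The map $\Sigma_m\to\Sigma_1$, $(s,t,v)\mapsto(s,t^m,v)$, is proper of degree $m$. Hence $H^2_c(\Sigma_m;\Q)$ contains a class of square $-2m$.
All terms of the sum in eq.~(\ref{selfintersection}) are therefore non-positive.
The term of $S_\alpha$ is negative, because $\zeta$ does not vanish on the line $L(0,\alpha)\subset S_\alpha$.
So the map~(\ref{forget}) is non-zero.
\end{proof}

% -----------------------------------------------------------------------------
\section{Examples}
\label{sect:examples}

\subsection{Two points}

Let $n=r=1$ and $f=x^2-1$. The zero set consists of two points, and theorem~\ref{thm:universal} predicts two master integrals for $\Gamma(f)$.
We can check this for the twist $u=(1+y(x^2-1))^\gamma$.
Its critical points are $(x,y)=(\pm1,0)$.
The curve $1+y(x^2-1)=0$ is a line with two points removed, so its complement has Euler characteristic $2$.
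The integrals $I[1]$ and $I[\ell_1\cdot p_1]$ form a basis, and $I[(\ell_1\cdot p_1)^2]=I[1]$.

\subsection{An elliptic curve}

Let $F=x_2^2-x_1^3+x_1$. The zero set is an elliptic curve with one point removed.
After lemma~\ref{lem:normal} we obtain a graph with $\dim\Hmax=\dim\HBM_1(Z)=2$.
The complement of $\prod_j(1+y_jf_j)=0$ has the same Euler characteristic as $Z$, namely $-1$.
The difference is due to $\HBM_2(Z)=\C$, which appears as twisted cohomology below the top degree.
For the surfaces of section~\ref{sect:surface} the lower groups are exponentially large, although the top group has dimension at most one.

% -----------------------------------------------------------------------------
\section{Applications}
\label{sect:applications}

\subsection{Non-degenerate critical points}

The critical points of the twists in theorems~\ref{thm:main} and~\ref{thm:intersection} are not isolated.
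Theorem~\ref{thm:universal} also gives lower bounds when this is excluded.
We call a graph non-degenerate if $\ln B$ has finitely many critical points on the maximal cut, all of them non-degenerate, and their number equals $\dim\Hmax$.
Such graphs satisfy assumptions (1) and (2) of \cite{Weinzierl}, and the count of master integrals by critical points \cite{LeePomeransky} is correct for them.

\begin{theorem}
\label{thm:morse}
For non-degenerate graphs with the masses and momenta of theorem~\ref{thm:main}(b) the following holds.
\begin{enumerate}
\item[(a)] Computing $\dim\Hmax$ is $\#\mathrm{P}$-hard.
\item[(b)] Suppose that there is exactly one critical point and that $I[1]\neq0$.
The coefficient $c$ in $I[\ell\cdot p_1]=c\,I[1]$ cannot be computed in polynomial time, unless $\mathrm{NP}=\mathrm{RP}$.
\item[(c)] Suppose that scalar products $s_{i,0}$, $s_{i,1}$ ($1\le i\le m$) are given, such that the integrals $M_a=I[\prod_is_{i,a_i}]$ with $a\in\{0,1\}^m$ form a basis of $\Hmax$.
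It is PSPACE-hard to compute the coefficient of one given $M_a$ in an integral $I[\ell\cdot p_1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f$ be a regular system in normal form with $n=r$. We first show that $\Gamma(f)$ is non-degenerate.
The derivatives of $\ln\det\mu$ with respect to $\mu_{\mathrm{off}}$ vanish exactly if $\mu^{-1}$ is block diagonal, that is if $\mu_{\mathrm{off}}=0$.
The remaining equations are then those for $\sum_j\ln(1+y_jf_j)$.
They read $f_j=0$ and $\sum_jy_jdf_j=0$, so $x\in Z$ and $y=0$.
Let $\mu_0$ be the value of $\mu$ at such a point. The quadratic part of $\ln B$ is
\begin{equation}
 \sum_jy_j\,df_j(\delta x)-\frac12\mathrm{tr}\left(\mu_0^{-1}\mu_{\mathrm{off}}\,\mu_0^{-1}\mu_{\mathrm{off}}\right),
\end{equation}
which is non-degenerate.
By theorem~\ref{thm:universal} and lemma~\ref{lem:topology}, the map $g\mapsto[g]$ identifies the functions on the finite set $Z$ with $\Hmax\otimes\C$.
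In particular $\dim\Hmax=|Z|$.

For (a) and (b) write a Boolean formula as a polynomial $\phi$ with values $0$ and $1$ on the cube.
Apply lemma~\ref{lem:normal} to the equations $x_i^2-x_i=0$ ($1\le i\le m$) and $x_0\phi(x)-1=0$.
This system is regular, and its solutions correspond to the satisfying assignments. Counting these is $\#\mathrm{P}$-complete \cite{Valiant}, which gives (a).
If $a$ is the only satisfying assignment, then $I[\ell_i\cdot p_1]=a_iI[1]$ with $I[1]\neq0$.
An algorithm as in (b) would find $a$ in polynomial time. By the theorem of Valiant and Vazirani \cite{VV} this implies $\mathrm{NP}=\mathrm{RP}$.

For (c) take the equations $x_i^2-x_i=0$ and the map $\Psi$ of lemma~\ref{lem:machine}.
Let $s_{i,b}(x)$ be $1$ if $x_i=b$, let it be $-1$ if $x_i\neq b$ and $\Psi(x)_i=b$, and let it be $0$ otherwise.
Let $h$ be the indicator function of $\alpha$.
By lemma~\ref{lem:normal} all these functions become coordinates, and hence scalar products on the cut.
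For arbitrary numbers $c_a$, lemma~\ref{lem:machine}(a) gives
\begin{equation}
 \sum_ac_a\prod_is_{i,a_i}(x)=\begin{cases}c_x-c_{\Psi(x)}, & x\neq\alpha,\rho,\\ c_x, & x=\alpha,\rho.\end{cases}
\end{equation}
Since every orbit reaches $\alpha$ or $\rho$, this function determines the $c_a$. Thus the $M_a$ form a basis.
For the function $h$ the coefficient $c_\sigma$ is $1$ if the input is accepted and $0$ otherwise.
\end{proof}

\subsection{The choice of seeds}

Practical implementations try to select few seeds $F$ in eq.~(\ref{ibp}), each a monomial in the Baikov variables.
The following statement limits every such strategy, however much time is spent on the selection.

\begin{corollary}
Unless $\mathrm{NP}=\mathrm{PSPACE}$, the true relations $J=M$ of theorem~\ref{thm:main}(b) cannot all be derived from polynomially many seeds with polynomially bounded indices.
\end{corollary}
\begin{proof}
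Each seed gives polynomially many identities, each with polynomially many terms.
Whether $J-M$ lies in the span of such a system can be checked in polynomial time.
The list of seeds would therefore be an NP certificate for a PSPACE-complete problem.
\end{proof}

% -----------------------------------------------------------------------------
\section{Conclusions}
\label{sect:conclusions}

We have shown that integration-by-parts reduction on a cut is PSPACE-complete, and that intersection numbers of twisted cocycles are PSPACE-hard.
Both lower bounds hold when the cohomology group has dimension one.
The number of master integrals is therefore not a valid measure for the cost of a reduction.

These are worst-case statements, for graphs with many loops, many legs and special kinematics.
They leave room for large gains on the families which occur in practice.
They show that a polynomial bound for a general algorithm needs hypotheses beyond a small number of master integrals and non-degenerate critical points.
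We have not determined whether independent generic masses are such a hypothesis.
For the vanishing of an uncut combination of integrals we have proved only the upper bound.

% -----------------------------------------------------------------------------
\begin{appendix}

\section{A bound on the pole order}
\label{sect:poles}

For untwisted cohomology, pole orders of representatives are bounded in \cite{DeligneDimca,Scheiblechner2}, and those of primitives are studied in \cite{Dimca}.
We prove the twisted statement which we need.
Combining currents with the vanishing of cohomology on projective space is a known method for degree bounds, see \cite{Andersson}.

Let $B,F\in\C[z_1,\dots,z_n]$ be non-zero, with $B$ dividing $F$. Let $\gamma\in\C\setminus\Q$, $\omega=\gamma\,d\ln B$ and $U=\{F\neq0\}\subset\C^n$.
Let $\Delta$ be the sum of the divisor of the homogenised polynomial $F$ and the hyperplane at infinity. Put
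\begin{equation}
 P^p_k=H^0\left(\PP^n,\Omega^p(k\Delta)\right).
\end{equation}
In particular $P^n_k$ consists of the forms $g\,d^nz/F^k$ with $\deg g\le k(\deg F+1)-n-1$.

\begin{lemma}
\label{lem:poles}
Every class in $H^n(U,\nabla_\omega)$ has a representative in $P^n_{n+1}$.
If $k\ge0$ and $\varphi\in P^n_k$ is exact, then $\varphi\in\nabla_\omega P^{n-1}_{k+n}$.
\end{lemma}
\begin{proof}
We may assume $n\ge1$. Choose a resolution $\pi:Y\to\PP^n$, which is an isomorphism over $U$, such that $\Delta'=\pi^{-1}(\Delta)_{\mathrm{red}}$ has normal crossings.
The resolution is used only in this proof and is never computed.

The connection $\nabla_\omega$ on ${\mathcal O}_Y(k\pi^\ast\Delta)$ is logarithmic.
Its residue along a component of $\Delta'$ is $\gamma\,\mathrm{ord}(B)-k\,\mathrm{ord}(\pi^\ast\Delta)$, which is not a positive integer.
Under this condition the complex $\Omega^\bullet_Y(\log\Delta')(k\pi^\ast\Delta)$ computes $H^\bullet(U,\nabla_\omega)$ \cite[II.3, II.6]{Deligne}.
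So does the double complex ${\mathcal A}^{p,q}$ of global smooth $(0,q)$-forms with values in $\Omega^p_Y(\log\Delta')(k\pi^\ast\Delta)$,
with differentials $\partial+\omega$ and $\bar\partial$. The isomorphism is restriction to $U$.

Let ${\mathcal K}^{p,q}$ be the space of $(p,q)$-currents on $\PP^n$ with values in ${\mathcal O}(j\Delta)$, where $j=k+1+p$.
If $h$ is a local equation of $\Delta$, the form $h\omega$ is holomorphic. The local formula
\begin{equation}
\label{currents}
 h^{-j}\otimes T\;\mapsto\;h^{-j-1}\otimes\left(h\,\partial T-j\,dh\wedge T+h\omega\wedge T\right)
\end{equation}
extends $\partial+\omega$. Together with $\bar\partial$ it makes ${\mathcal K}$ a double complex:
The required identities are identities of differential operators with smooth coefficients, and they hold on the dense set $U$.

For $\psi\in{\mathcal A}^{p,q}$ the form $h^j\psi$ is smooth on the preimage of the domain of $h$, because $\pi^\ast\Delta\ge\Delta'$.
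We send $\psi$ to $h^{-j}\otimes\pi_\ast(h^j\psi)\in{\mathcal K}^{p,q}$.
The direct image of currents commutes with $\partial$, with $\bar\partial$ and with multiplication by smooth forms from $\PP^n$.
By eq.~(\ref{currents}) we obtain a morphism of double complexes ${\mathcal A}\to{\mathcal K}$.
It is compatible with restriction to $U$, and it sends a form $\varphi\in P^n_k$ to itself.

The columns of ${\mathcal K}$ compute $H^q(\PP^n,\Omega^p(j\Delta))$. Since $j>0$, these groups vanish for $q>0$ by Bott's formula \cite{Bott}.
Hence the subcomplex $P^\bullet$ with terms $P^p_{k+1+p}$ has the same cohomology as ${\mathcal K}$.
The isomorphism $H^n({\mathcal A})\to H^n(U,\nabla_\omega)$ therefore factors through $H^n(P^\bullet)$.
For $k=0$ this proves the first statement.
If $\varphi\in P^n_k$ is exact on $U$, its class vanishes in $H^n({\mathcal A})$ and hence in $H^n(P^\bullet)$. This is the second statement.
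\end{proof}

\end{appendix}

% -----------------------------------------------------------------------------
\end{document}
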